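\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{exm}{Example}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\p}[1]{\mathcal{#1}}
\newcommand{\s}[1]{\mathbf{#1}}
\newcommand{\pH}{\overline{\mathcal H}}

\title[The shifted branching rule]{The shifted branching rule\\ via reordered hook walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hook length formula for shifted tableaux is equivalent to a branching rule for the hook lengths, which Konvalinka proved by an intricate bijection. We give a short bijective proof. When squares are written as pairs of integers, the two sides of the rule count the same kind of labelled walks, for two different orderings of the integers. We pass from one ordering to the other by adjacent transpositions, each of which acts on the labels by reversing subwords. The same construction gives the weighted version of the rule.
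\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\ldots,\lambda_\ell)$, $\lambda_1>\dots>\lambda_\ell>0$, be a partition of $n\geq 1$ into distinct parts, and put $\lambda_i=0$ for $i>\ell$. Its \emph{shifted diagram} $[\lambda]^*$ consists of the squares $(i,j)$ with $1\leq i\leq\ell$ and $i\leq j<i+\lambda_i$. The \emph{hook} $H_{\s z}$ of $\s z=(i,j)$ is made up of $\s z$, the squares to its right, the squares below it, and all of row $j+1$. We call $h_{\s z}=|H_{\s z}|$ the \emph{hook length} and $\overline H_{\s z}=H_{\s z}\setminus\set{\s z}$ the \emph{punctured hook}. A \emph{corner} is a square of hook length $1$, and $\p C$ is the set of corners. We abbreviate $\set{1,\ldots,m}$ to $[m]$.

\medskip

A \emph{standard shifted Young tableau} is a numbering of $[\lambda]^*$ by $1,\ldots,n$ that increases along rows and down columns. According to the shifted hook length formula, the number of these tableaux is
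$$f^*_\lambda=\frac{n!}{\prod_{\s z\in[\lambda]^*}h_{\s z}}.$$
For instance, $f^*_{421}=7!/(6\cdot5\cdot4\cdot1\cdot3\cdot2\cdot1)=7$.

\medskip

The entry $n$ occupies a corner, so $f^*_\lambda=\sum_{\s c\in\p C}f^*_{\lambda-\s c}$. Deleting $\s c$ shortens by one exactly those hooks that contain it. By induction, the formula is therefore equivalent to the \emph{shifted branching rule for the hook lengths}:
\begin{equation}\label{branch}
n\prod_{\s z\notin\p C}(h_{\s z}-1)\;=\;\sum_{\s c\in\p C}\ \prod_{\substack{\s z\notin\p C\\ \s c\notin H_{\s z}}}(h_{\s z}-1)\prod_{\substack{\s z\notin\p C\\ \s c\in H_{\s z}}}h_{\s z}.
\end{equation}

The left-hand side counts the set $\p F$ of pairs $(\s s,F)$, where $\s s$ is a square and $F$ chooses a square $F(\s z)\in\overline H_{\s z}$ for each $\s z\notin\p C$. Such a pair determines a \emph{hook walk} $\s s,F(\s s),F^2(\s s),\ldots$, which stops at a corner. The right-hand side counts the set $\p G$ of pairs $(\s c,G)$, where $\s c$ is a corner and $G$ chooses a square $G(\s z)\in H_{\s z}$ for each $\s z\notin\p C$, with $G(\s z)=\s z$ permitted only if $\s c\in H_{\s z}$.

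\medskip

The enumeration of shifted tableaux goes back to Thrall \cite{thr}, and short algebraic proofs are known; see \cite{ban}. Combinatorial proofs have been harder to find. For ordinary diagrams, the hook walk of Greene, Nijenhuis and Wilf \cite{gnw} leads to simple bijections \cite{zei,ckp}. Its shifted analogue, due to Sagan \cite{sagan}, requires a delicate double induction. Krattenthaler \cite{kra} proved the shifted formula with the involution principle, and Fischer \cite{fis} with a long jeu de taquin argument. The first bijection between $\p F$ and $\p G$ was given by Konvalinka \cite{kon}, who later found a bumping algorithm for a different recursion, involving skew shapes \cite{kon2}.

\medskip

Our main result is a short proof of the theorem of \cite{kon}, in the following form.

\begin{thm}\label{main}
There is an explicit bijection $\Phi\colon\p F\to\p G$. If the hook walk of $(\s s,F)$ ends at $\s c$, then $\Phi(\s s,F)=(\s c,G)$, where $G$ has as many fixed points as the walk has steps. In particular, \eqref{branch} holds.
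\end{thm}

The idea is that the fixed points of $G$, together with $\s c$, also form a hook walk, provided that the indices are put in a different order. It then suffices to see what happens to a walk when two neighboring indices change places.

\medskip

Section \ref{basic} describes both sides of \eqref{branch} in terms of walks, and Section \ref{details} carries out the exchange of two indices. These two sections contain the whole proof and rely on no outside results. Section \ref{comparison} compares the proof with earlier ones, Section \ref{variants} treats variants and weights, and Section \ref{final} collects some remarks.

\section{Basic features of the bijection}\label{basic}

\subsection*{Squares as pairs}
From now on, we identify the square $(i,j)$ with the set $\set{i,j+1}$, and we write $ab$ or $ba$ for $\set{a,b}$. The squares of $[\lambda]^*$ are then the pairs $ab$ with $1\leq a<b\leq a+\lambda_a$. The squares to the right of $ab$ arise by increasing $b$, those below it by increasing $a$ to a number less than $b$, and those in row $b$ by increasing $a$ past $b$. In other words, \emph{$\overline H_{\s z}$ consists of the squares obtained from $\s z$ by replacing one of its two elements with a larger one.}

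\medskip

Let $\gamma_b$ be the number of squares whose larger element is $b$, and put $u_b=\lambda_b+\gamma_b-b+1$. For $b\leq\ell$ we have $\gamma_b=b-1$, so $u_b=\lambda_b$. Adding up the three parts of the hook of $ab$, $a<b$, gives
\begin{equation}\label{add}
h_{ab}=(a+\lambda_a-b+1)+(\gamma_b-a)+\lambda_b=u_a+u_b.
\end{equation}

\subsection*{Fillings and walks}
Fix a corner $\s c=rt$, $r<t$. Let $\p F_{\s c}$ be the set of pairs in $\p F$ whose hook walk ends at $\s c$, and let $\p G_{\s c}$ be the set of maps $G$ with $(\s c,G)\in\p G$. We will match $\p F_{\s c}$ with $\p G_{\s c}$. Let
$$V=\set{ab\colon 1\leq a\leq r,\ a<b\leq t}$$
be the set of squares weakly above and weakly to the left of $\s c$. It contains every hook walk that ends at $\s c$, and it contains no other corner. Call $\s z$ \emph{shaded} if $\s c\in\overline H_{\s z}$. The shaded squares are the squares of $V\setminus\set{\s c}$ that contain $r$ or $t$. Outside $V$, the maps $F$ and $G$ are subject to the same condition, so we let $G=F$ there and consider only their restrictions to $V$.

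\medskip

Number the squares of each hook $H_{\s z}$ by $0,1,\ldots,h_{\s z}-1$ in reading order, so that $\s z$ itself gets $0$. A \emph{filling} assigns to every $\s z\in V$ an integer label $L_{\s z}$ with $0\leq L_{\s z}<h_{\s z}$. The squares labelled $0$ are called \emph{dots}. Since $h_{\s c}=1$, the corner $\s c$ is a dot in every filling.

\medskip

For $k\in[r]$, order the set $[t]$ by moving $r$ to position $k$:
$$1,\ \ldots,\ k-1,\ r,\ k,\ \ldots,\ r-1,\ r+1,\ \ldots,\ t.$$
A \emph{$k$-step} leads from one square of $V$ to another by replacing one element with an element that comes later in this order. A \emph{$k$-walk} is a sequence of squares of $V$ joined by $k$-steps. The sum of the positions of the two elements increases at each step, so a $k$-walk is determined by its set of squares. Denote by $\p W_k$ the set of fillings whose dots form a $k$-walk.

\begin{lemma}\label{ends}
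There are natural bijections $\p F_{\s c}\to\p W_r$ and $\p G_{\s c}\to\p W_1$. The dots other than $\s c$ are the squares of the hook walk before $\s c$ in the first case, and the fixed points of $G$ in the second.
\end{lemma}

\begin{proof}
For $k=r$ the order is the usual one, so the $r$-walks containing $\s c$ are the hook walks ending at $\s c$. Given $(\s s,F)$, put dots on its hook walk and label every other square $\s z$ by the number of $F(\s z)$. This is reversible, because $\s s$ is the first dot and $F$ sends each dot other than $\s c$ to the next one.

For $k=1$ the order begins with $r$ and ends with $t$, so no step can bring in $r$ or remove $t$. In a $1$-walk through $\s c$, the squares before $\s c$ therefore contain $r$ and the squares after $\s c$ contain $t$. All of them are shaded. Conversely, any set of shaded squares forms a $1$-walk together with $\s c$: list the squares $rb$ by increasing $b$, then $\s c$, then the squares $at$ by increasing $a$. Thus $\p W_1$ consists of the fillings in which every dot other than $\s c$ is shaded. Labelling each $\s z\neq\s c$ by the number of $G(\s z)$ identifies this set with $\p G_{\s c}$.
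\end{proof}

\section{Detailed description of the maps $\Psi_i$}\label{details}

It remains to move $r$ to the front, one position at a time.

\begin{lemma}[Flipping the snakes]\label{flip}
For $1\leq i<r$, there is an explicit bijection $\Psi_i\colon\p W_{i+1}\to\p W_i$ that preserves the number of dots.
\end{lemma}

\begin{proof}
The numbers $i$ and $r$ are neighbors in both orders, and the orders differ only in which of the two comes first. For $b\in[t]\setminus\set{i,r}$, call the two squares $ib,rb\in V$ a \emph{rung}, and call the union of the rungs the \emph{ladder}. We use three observations.
\begin{enumerate}
\renewcommand{\labelenumi}{(L\arabic{enumi})}
\item The $(i+1)$-steps and the $i$-steps are the same, except that a rung is crossed as $ib\to rb$ by the former and as $rb\to ib$ by the latter.
\item If $\s z$ is off the ladder, then $\s z\to ib$ is a step if and only if $\s z\to rb$ is, and likewise for steps into $\s z$. Indeed, such a step can only involve $\s z=ab$ with $a\neq i,r$, or $\s z=ir$, and any third number compares in the same way with $i$ and with $r$.
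\item If a walk contains both squares of a rung, it visits them consecutively, since their position sums differ by $1$.
\end{enumerate}

A \emph{snake} of a walk is a maximal run of consecutive squares on the ladder, provided that the run crosses a rung. A step within the ladder either crosses a rung, or keeps $i$ or $r$ and increases $b$. Hence the snakes of an $(i+1)$-walk and of an $i$-walk have the respective forms
\begin{gather}
ib_1,\ \ldots,\ ib_p,\ rb_p,\ \ldots,\ rb_m,\label{old}\\
rb_1,\ \ldots,\ rb_q,\ ib_q,\ \ldots,\ ib_m,\label{new}
\end{gather}
where $b_1<\dots<b_m$ and $p,q\in[m]$. By (L3), the walk has no other squares on these $m$ rungs. By (L1) and (L2), if we replace each snake by any snake of the other form on the same rungs, then an $(i+1)$-walk becomes an $i$-walk and vice versa, and the new walk has exactly the substituted snakes. Both forms have $m+1$ squares. So it is enough to match the labellings of $m$ given rungs whose dots form \eqref{old} for some $p$ with those whose dots form \eqref{new} for some $q$.

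By \eqref{add}, the difference $d=h_{ib}-h_{rb}=\lambda_i-\lambda_r>0$ is the same on all rungs. Record a labelling of either kind as the word $w_1\cdots w_m$, where
$$w_j=\begin{cases}L_{ib_j}-d&\text{if $rb_j$ is a dot},\\ L_{rb_j}&\text{otherwise}.\end{cases}$$
The rung with two dots gives the letter $-d$. A rung whose only dot is $rb_j$ gives an arbitrary letter with $-d<w_j<h_{rb_j}$, and a rung whose only dot is $ib_j$ gives an arbitrary letter with $0<w_j<h_{rb_j}$. The labellings of form \eqref{old} therefore correspond bijectively to the words with $-d\leq w_j<h_{rb_j}$ in which $-d$ occurs exactly once and is the \emph{first} non-positive letter. The labellings of form \eqref{new} correspond to the same description with \emph{last} in place of \emph{first}.

Now \emph{reverse the subword of non-positive letters}, leaving the positive letters in place. The letters $-d,\ldots,0$ are allowed in every position, so this involution exchanges the two sets of words. The map $\Psi_i$ applies it to each snake and changes nothing else. Its inverse is given by the same rule.
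\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each corner $\s c$, Lemmas \ref{ends} and \ref{flip} give bijections
$$\p F_{\s c}\longrightarrow\p W_r\xrightarrow{\ \Psi_{r-1}\ }\p W_{r-1}\longrightarrow\cdots\longrightarrow\p W_2\xrightarrow{\ \Psi_1\ }\p W_1\longrightarrow\p G_{\s c}.$$
Together they define $\Phi$. The number of dots never changes, so $G$ has one fixed point for each step of the hook walk.
\end{proof}

\begin{exm}
Let $\lambda=532$ and $\s c=35$. The squares of $V$ and their hook lengths are
$$\begin{matrix}12&13&14&15\\&23&24&25\\&&34&35\end{matrix}\qquad\text{and}\qquad\begin{matrix}8&7&5&4\\&5&3&2\\&&2&1\end{matrix}$$
and one instance of the bijection is
$$\begin{matrix}\bullet&\bullet&\bullet&2\\&4&\bullet&1\\&&\bullet&\bullet\end{matrix}
\quad\xrightarrow{\ \Psi_2\ }\quad
\begin{matrix}\bullet&\bullet&\bullet&2\\&4&1&\bullet\\&&\bullet&\bullet\end{matrix}
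\quad\xrightarrow{\ \Psi_1\ }\quad
\begin{matrix}7&\bullet&2&\bullet\\&\bullet&1&\bullet\\&&\bullet&\bullet\end{matrix}$$
The hook walk is $12,13,14,24,34,35$. For $\Psi_2$ we have $d=1$, and the snakes are $12,13$ and $24,34,35$. Their words $(-1)$ and $(-1,0)$ become $(-1)$ and $(0,-1)$, and the new walk is $13,12,14,34,35,25$. For $\Psi_1$ we have $d=3$, and the only snake is $12,14,34,35$. Its word $(4,-3,-1)$ becomes $(4,-1,-3)$. The final walk $13,23,34,35,15,25$ consists of $\s c$ and shaded squares.
\end{exm}

\section{Comparison with earlier proofs}\label{comparison}

The sets $\p F$ and $\p G$, the language of dots and shaded squares, and the idea of flipping a snake all come from \cite{kon}, which builds on \cite{sagan,zei,ckp}. The flip in \cite{kon} is defined recursively on the two shaded columns, and it is noted there that it amounts to \cite[Lemma 7]{sagan}. The identity behind that flip and ours is
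$$\sum_{p=1}^m\ \prod_{j<p}v_j\prod_{j>p}(v_j+d)\;=\;\sum_{q=1}^m\ \prod_{j<q}(v_j+d)\prod_{j>q}v_j.$$
Writing hook lengths in the form \eqref{add} is standard; see for example \cite{kon2}. Exchanging two neighboring indices by a local rule is the pattern of the Bender--Knuth involutions \cite{bk}. What we add is the interpretation of $\p G_{\s c}$ as a set of walks, the interpolating sets $\p W_k$, and the description of the flip as a reversal.

\medskip

In \cite{kon}, the flip is one ingredient among several. The starting square is read off from the dots by a rule with five cases, some of which depend on parities. The dots are then erased one at a time, which needs two decompositions of a hook and further cases to decide which to use and when to flip. In our proof the flip is the only operation, it is always applied, and its inverse is evident. We do not need, and do not claim, a rule that finds the starting square from the dots of $G$ alone.

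\medskip

The algorithm of \cite{kon2} is presented there as the simplest known bijective proof for shifted shapes. It proves more, namely Naruse's skew formula. However, it follows the smallest entry of the tableau, so even for a non-skew shape it has to pass through skew shapes and their excited diagrams, and it does not match $\p F$ with $\p G$. Neither does the volume-preserving RSK map of Nguyen, Vulakh and Woodruff \cite{nvw}, which proves the hook length formula for all $d$-complete posets.

\medskip

The numerical identity $|\p F_{\s c}|=|\p G_{\s c}|$ is a special case of Nakada's colored hook formula \cite{nak}, which was applied to hook walks in \cite{no} and proved geometrically in \cite{mns}. In that root system setting, our passage from one order to the next is a simple reflection, and arguing one simple reflection at a time is a familiar algebraic device. Lemma \ref{flip} does this bijectively.

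\section{Variants and weighted formulas}\label{variants}

We now recover the weighted rule and the variants in \cite[\S 6]{kon}. Take commuting variables $y_1,y_2,\ldots$ with $y_1=\dots=y_\ell=x$. A step that brings in the element $b$ has weight $y_b$. Let $\pH_{\s z}$ be the total weight of the steps from $\s z$ to the squares of $\overline H_{\s z}$. For a shaded square $\s z$, let $y_{\s z\setminus\s c}$ be the variable indexed by the element of $\s z$ that is not in $\s c$.

\begin{thm}\label{weighted}
We have the polynomial identity
$$\Bigg[\sum_{ab\in[\lambda]^*}y_ay_b\Bigg]\prod_{\s z\notin\p C}\pH_{\s z}=\sum_{\s c=rt\in\p C}y_ry_t\prod_{\substack{\s z\notin\p C\\ \s c\notin H_{\s z}}}\pH_{\s z}\prod_{\substack{\s z\notin\p C\\ \s c\in H_{\s z}}}(\pH_{\s z}+y_{\s z\setminus\s c}).$$
For any $j\geq1$, it remains true if we restrict the sum on the left to the first $j$ rows and, in each term with $r>j$ on the right, replace the product $\prod(\pH_{\s z}+x)$ over the $2j$ shaded squares in these rows by $\prod(\pH_{\s z}+x)-\prod\pH_{\s z}$.
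\end{thm}

\begin{proof}
We may assume that the variables are positive integers. Put $Y_b=y_1+\dots+y_b$ and $U_b=Y_{b+\lambda_b}-2Y_b+(\gamma_b+1)x$. As in \eqref{add}, for $a<b$ we get
\begin{equation}\label{wadd}
\pH_{ab}=(Y_{a+\lambda_a}-Y_b)+(\gamma_b-a)x+(Y_{b+\lambda_b}-Y_b)=U_a+U_b-x.
\end{equation}
Thus $\pH_{ib}-\pH_{rb}$ does not depend on $b$, and it is positive since it equals $\pH_{it}$. Lemma \ref{flip} therefore holds with $\pH_{\s z}+1$ in place of $h_{\s z}$.

Give a filling in $\p W_k$ the weight $y_ay_b$, where $ab$ is the first square of its walk, times the weights of all steps of the walk. The steps of both \eqref{old} and \eqref{new} have weights $x,y_{b_2},\ldots,y_{b_m}$. Because $y_i=y_r$, exchanging $i$ and $r$ in the first and last squares of a snake does not affect the other factors. So $\Psi_i$ preserves weights.

Multiply the total weight of $\p W_k$ by the product of $\pH_{\s z}$ over the non-corner squares outside $V$. For $k=r$, the result is the part of the expanded left-hand side whose hook walk ends at $\s c$. For $k=1$, it is the term of $\s c$ on the right, because a $1$-walk has weight $y_ry_t\prod y_{\s z\setminus\s c}$, the product being over its shaded squares. Summing over $\s c$ proves the identity.

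Finally, $\Psi_i$ preserves the union of the dots, viewed as sets of integers. A hook walk starts in the first $j$ rows exactly when this union meets $[j]$. For a filling in $\p W_1$, this is automatic if $r\leq j$, and otherwise it says that some shaded square in these rows is a dot.
\end{proof}

The identity itself is the first weighted formula of \cite[\S 6]{kon}, whose variable $y_b$ is our $y_{\ell+b}$. The case $j=1$, divided by $x$, is the second, since the modified product equals $x(\pH_{1r}+\pH_{1t}+x)$.

\medskip

The third follows by a cancellation from the case $j=2$, when $\ell\geq2$. The sum on the left is then $x(\pH_{12}+x)$. This factor divides each term with $r\leq2$, because the square $12$ is shaded. For $r\geq3$, equation \eqref{wadd} and $\pH_{rt}=0$ give $\pH_{1t}+\pH_{2r}=\pH_{1r}+\pH_{2t}=\pH_{12}$, so the modified product equals
$$x\,(\pH_{12}+x)\Big[(\pH_{1t}+x)(\pH_{2r}+x)+\pH_{1r}\pH_{2t}\Big].$$
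Dividing by $x(\pH_{12}+x)$ gives the formula. Setting all variables to $1$ yields the unweighted variants.

\section{Final remarks}\label{final}

\subsection{} Theorem \ref{main} contains Sagan's theorem \cite{sagan}. For a uniformly random element of $\p F$, the hook walk starts at a uniformly random square and always moves to a uniformly random square of the current punctured hook. It ends at $\s c$ with probability $|\p G_{\s c}|/|\p F|=f^*_{\lambda-\s c}/f^*_\lambda$.

\subsection{} The bijection is fast. Each $\Psi_i$ touches only the $2(t-2)$ squares of its ladder, and $n\geq|V|\geq rt/2$. Hence all the flips together rewrite fewer than $4n$ labels.

\subsection{} The only property of hook lengths that Lemma \ref{flip} uses is that their difference is constant along a ladder. This suggests trying the same method on the branching rule for $d$-complete posets \cite[\S 7]{kon}, with reflections in place of transpositions. We have not carried this out.

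\end{document}
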